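\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}_d}
\newcommand{\Fr}{\mathsf{F}}

\title{A Short Proof of the Wasserstein Rate of the\\
Higher Order Langevin Monte Carlo Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sabanis and Zhang proved that their tamed higher order Langevin algorithm
(HOLA) approximates a strongly log-concave target with rate $1+\beta/2$ in
Wasserstein-2 distance, where $\beta\in(0,1]$ is the local H\"older exponent
of the third derivative of the potential. The gradient may grow superlinearly.
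A short, self-contained proof of this theorem is given, under the same
assumptions and for the same range of step sizes. It\^o's formula is applied
once, to the stationary diffusion, and the algorithm is subtracted from the
resulting identity. The only estimate needed for the algorithm itself is a
drift inequality, which follows from Taylor's formula.
\end{abstract}

\section{Introduction}

Many computations in Bayesian inference require samples from a distribution
$\pi$ on $\R^d$ whose density is proportional to $\exp(-U)$. A standard way to
obtain them is to discretise the Langevin SDE
\begin{equation}\label{sde}
dx_t=-\nabla U(x_t)\,dt+\sqrt2\,dw_t,
\end{equation}
which leaves $\pi$ invariant. Here $(w_t)_{t\ge0}$ is a $d$-dimensional
Brownian motion on a filtered probability space
$(\Omega,\mathscr F,(\mathscr F_t)_{t\ge0},\mathbb P)$. For Lipschitz
$\nabla U$, the error of the Euler discretisation is quantified in
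\cite{Dal,DK,DM}. When $\nabla U$ grows superlinearly, that scheme can be
transient \cite{RT}. Taming the coefficients \cite{HJK,Sab} restores
stability, and leads to the sampler of \cite{TULA}.

Sabanis and Zhang \cite{SZ} obtained a faster rate by taming the order 1.5
It\^o--Taylor scheme \cite[Chapter 10]{KP}. To describe their algorithm, write
\[
h=\nabla U,\qquad H=\nabla^2U,\qquad \Upsilon=\vec\Delta(\nabla U),\qquad
g=Hh-\Upsilon,
\]
where $\vec\Delta$ is the componentwise Laplacian. For a step size
$\gamma\in(0,1)$, the tamed versions of $h$, $H$ and $g$ at $x\in\R^d$ are
\begin{equation}\label{tamed}
\begin{gathered}
h_\gamma=\frac{h}{(1+\gamma^{3/2}|h|^{3/2})^{2/3}},\qquad
H_\gamma=\frac{H}{1+\gamma|H|},\\
g_\gamma=\frac{Hh}{1+\gamma|x||H||h|}
-\frac{\Upsilon}{1+\gamma^{1/2}|x||\Upsilon|}.
\end{gathered}
\end{equation}
HOLA is the Markov chain whose kernel $R_\gamma(x,\cdot)$ is the law of
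\begin{equation}\label{hola}
x+\gamma\mu_\gamma(x)+\sqrt{2\gamma}\,\sigma_\gamma(x)Z,
\end{equation}
where $Z$ is a standard Gaussian vector in $\R^d$ and
\[
\mu_\gamma=-h_\gamma+\frac\gamma2g_\gamma,\qquad
\sigma_\gamma=\Big(\Id-\gamma H_\gamma+\frac{\gamma^2}{3}H_\gamma^2\Big)^{1/2}.
\]

The main theorem of \cite{SZ}, Theorem 1 there, gives the rate $1+\beta/2$ for
this chain in Wasserstein-2 distance, uniformly in time. The purpose of this
article is to prove it by a shorter argument. One step of \eqref{sde} has an
exact representation, \eqref{exact} below, and HOLA is that representation
with its coefficients frozen and tamed. The difference of the two is a
gradient step plus two small integrals, and the stochastic one is orthogonal
to the gradient step. Superlinear growth leaves a single extra term, which is
removed by the inequality $t\le\varepsilon+t^3/\varepsilon^2$. The total
variation bound of \cite{SZ} and its explicit constants for Lipschitz
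gradients are separate results, and are not revisited.

Section \ref{main} contains the assumptions and the theorem. Section
\ref{related} compares the argument with earlier ones and records the origin
of its ingredients. The proof is in Section \ref{proofs}.

The following notation is used. The Euclidean norm of a vector and the
spectral norm of a matrix are both written $|\cdot|$, the Frobenius norm is
$|\cdot|_\Fr$, and $\Id$ is the identity matrix. For a probability measure
$\nu$, set $\nu(f)=\int f\,d\nu$ and
$R_\gamma f(x)=\int f(y)R_\gamma(x,dy)$. Finally, $W_2^2(\nu,\nu')$ is the
infimum of $\E|X-Y|^2$ over all pairs with $X\sim\nu$ and $Y\sim\nu'$.

\section{Main results}\label{main}

Let $U\in C^3(\R^d)$. The assumptions are those of \cite{SZ}.
\begin{enumerate}[label=\textbf{H\arabic*}]
\item\label{h1} $|h(x)|\to\infty$ as $|x|\to\infty$, and
$\displaystyle\liminf_{|x|\to\infty}\frac{x\cdot h(x)}{|x||h(x)|}>0$.
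\item\label{h2} For some $L>0$, $\rho\ge2$ and $\beta\in(0,1]$, every
component $h^{(i)}$ of $h$ satisfies
\[
|\nabla^2h^{(i)}(x)-\nabla^2h^{(i)}(y)|\le L(1+|x|+|y|)^{\rho-2}|x-y|^\beta,
\qquad x,y\in\R^d.
\]
\item\label{h3} For some $m>0$,
\[
(x-y)\cdot(h(x)-h(y))\ge m|x-y|^2,\qquad x,y\in\R^d.
\]
\end{enumerate}

\begin{remark}
Constants may depend on $U$, $d$ and the parameter $c$ of Theorem \ref{thm},
but never on $\gamma$, $n$ or the initial condition. The letter $C$ stands for
such a constant, and $P$ for a weight $K(1+|x|+|y|)^q$ with constants
$K,q>0$. Both may change from one occurrence to the next.
\end{remark}

\begin{remark}\label{reg}
Under \ref{h2}, the functions $h$, $H$ and $\Upsilon$ grow at most
polynomially, and
\begin{equation}\label{holder}
|h(y)-h(x)|\le P|y-x|,\qquad
|H(y)-H(x)|_\Fr+|g(y)-g(x)|\le P|y-x|^\beta.
\end{equation}
Indeed, \ref{h2} with $y=0$ bounds the third derivatives of $U$ by a
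polynomial, and integration along segments does the same for $H$ and $h$. So
$h$, $H$ and $Hh$ have derivatives of polynomial growth, and their increments
are at most $P|y-x|\le P(1+|x|+|y|)|y-x|^\beta$. The increments of
$\Upsilon^{(i)}=\operatorname{tr}\nabla^2h^{(i)}$ are bounded by \ref{h2}
directly.
\end{remark}

\begin{remark}\label{tame}
From \eqref{tamed} one reads off
\begin{equation}\label{size}
\gamma|h_\gamma|\le1,\qquad \gamma|H_\gamma|\le1,\qquad
\gamma|x||g_\gamma|\le2,\qquad \gamma|g_\gamma|\le C.
\end{equation}
The last bound follows from the third when $|x|\ge1$, and from
$|g_\gamma|\le|H||h|+|\Upsilon|$ when $|x|\le1$. The second shows that the
eigenvalues of $\sigma_\gamma^2$ lie in $[1/3,7/3]$. Moreover,
$1-(1+t)^{-\alpha}\le t$ for $t\ge0$ and $0<\alpha\le1$, so
\begin{equation}\label{bias}
\begin{gathered}
|h-h_\gamma|\le\gamma^{3/2}|h|^{5/2},\qquad |H-H_\gamma|\le\gamma|H|^2,\\
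|g-g_\gamma|\le\gamma|x||H|^2|h|^2+\gamma^{1/2}|x||\Upsilon|^2.
\end{gathered}
\end{equation}
\end{remark}

For $c>0$, let $V_c(x)=\exp\big(c(1+|x|^2)^{1/2}\big)$.

\begin{theorem}\label{thm}
Let \ref{h1}--\ref{h3} hold and fix any $c>0$. One can find $C>0$ and
$\lambda\in(0,1)$ such that
\begin{equation}\label{res1}
W_2^2(\delta_xR_\gamma^n,\pi)\le
C\big(\lambda^{n\gamma}V_c(x)+\gamma^{2+\beta}\big)
\end{equation}
whenever $x\in\R^d$, $\gamma\in(0,1)$ and $n\ge0$. For each $\gamma\in(0,1)$,
the kernel $R_\gamma$ has exactly one invariant probability measure
$\pi_\gamma$, and
\begin{equation}\label{res2}
W_2^2(\pi_\gamma,\pi)\le C\gamma^{2+\beta}.
\end{equation}
\end{theorem}

Theorem 1 of \cite{SZ} is this statement for the particular value of $c$
constructed in Proposition 2 of that paper.

\section{Related work and discussion}\label{related}

\noindent{\bf The original proof.} In \cite{SZ}, the scheme is interpolated in
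continuous time and the mean square error is differentiated. This produces
the product of the current error with a stochastic integral, and the
Cauchy--Schwarz inequality alone would give only rate 1. The required
cancellation is recovered by linearising the Hessian and making further It\^o
expansions, in the course of six lemmas. Below, the stochastic integral is
paired with a quantity known at the start of the step, so the product has mean
zero. No interpolation or linearisation is needed.

\smallskip
\noindent{\bf Mean square convergence theorems.} Another route is Milstein's
passage from local to global errors \cite{MT}. It was extended to superlinear
coefficients in \cite{TZ}, to sampling with Lipschitz coefficients in
\cite{LWME,LZT}, and to superlinear coefficients over infinite time in
\cite{WW}. There the diffusion is restarted from each iterate. To treat HOLA
in this way, one needs moment bounds for the diffusion from arbitrary initial
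points, its contraction, an estimate for the increment of the difference of
two solutions, local weak and strong errors, and moment bounds for the scheme.
The present proof uses only the last of these as a separate result. The
diffusion is never restarted, its moments are those of $\pi$, and the step size
does not have to be small.

\smallskip
\noindent{\bf Origin of the ingredients.} The closest method is that of Beyn,
Isaak and Kruse \cite{BIK}. They measure the local error along the exact
solution, propagate it by the scheme, and use the orthogonal splitting that
appears in \eqref{split}. Evaluating the error along the stationary diffusion
is also familiar in sampling \cite{DK,SSZ,PW}. These arguments rely on a
global Lipschitz or contraction property of the numerical step. HOLA is not a
contraction, since by \eqref{size} its mean displacement is bounded. The point
added here is that \eqref{absorb} makes such a property unnecessary: the
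failure of contraction costs only $O(\gamma^4)$ per step. This is a pointwise
form of the old idea of discarding large values by means of high moments
\cite{HMS}.

\smallskip
\noindent{\bf Moment bounds.} The use of \ref{h1} with a Lyapunov function of
exponential growth comes from \cite{TULA,SZ}, where the drift inequality is
derived from the Gaussian log-Sobolev inequality. With the function
$\cosh(a|x|)$, a second order Taylor expansion is enough.

\smallskip
\noindent{\bf Other higher order samplers.} Neufeld and Zhang \cite{NZ} treat
a differently tamed scheme under convexity at infinity, with rate $1+\beta/2$
in $W_1$ and half that rate in $W_2$. Runge--Kutta samplers of order $3/2$ are
analysed in \cite{LWME,YW}. Those results concern other algorithms and other
assumptions.

\section{Local Lipschitz case}\label{proofs}

\subsection{Moment bounds}

One classical fact about \eqref{sde} is used. If $\nabla U$ is continuously
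differentiable and $-x\cdot\nabla U(x)\le C(1+|x|^2)$, then \eqref{sde} has a
unique strong solution, it does not explode, and $\pi$ is invariant; see
\cite[Theorem 2.1]{RT}. This applies under \ref{h3}. The same assumption gives
$U(x)\ge U(0)+h(0)\cdot x+m|x|^2/2$, so all moments of $\pi$ are finite.

\begin{prop}\label{drift}
Let \ref{h1} hold and fix $c>0$. There are constants $a\in(0,c]$,
$\theta\in(0,1)$ and $b>0$ such that $V(x)=\cosh(a|x|)$ satisfies
\begin{equation}\label{lyap}
R_\gamma V\le(1-\theta\gamma)V+b\gamma\qquad\text{for all }\gamma\in(0,1).
\end{equation}
Moreover, $R_\gamma$ has a unique invariant probability measure $\pi_\gamma$,
and $\pi_\gamma(V)<\infty$.
\end{prop}

\begin{proof}
Let $a\in(0,1]$. The function $V$ is smooth, with
$\nabla V(x)=a\sinh(a|x|)\,x/|x|$. The eigenvalues of its Hessian are
$a^2\cosh(a|x|)$ and $a\sinh(a|x|)/|x|$, so $|\nabla^2V|\le a^2V$. Since
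$V(x+y)\le e^{|y|}V(x)$, Taylor's formula gives
\[
V(x+D)\le V(x)+\nabla V(x)\cdot D+a^2V(x)|D|^2e^{|D|}.
\]
Take $D=\gamma\mu_\gamma(x)+\sqrt{2\gamma}\sigma_\gamma(x)Z$ and put
$r=1+|h_\gamma(x)|$. By Remark \ref{tame}, $\gamma r\le2$,
$|\mu_\gamma(x)|\le Cr$ and $|\sigma_\gamma(x)|\le C$. Hence
$|D|\le C\sqrt{\gamma r}\,(1+|Z|)$, and
$\E[|D|^2e^{|D|}]\le C_0\gamma r$ for a constant $C_0>0$ that does not depend
on $a$. Therefore
\begin{equation}\label{taylor}
R_\gamma V(x)\le V(x)+\gamma\nabla V(x)\cdot\mu_\gamma(x)
+C_0a^2\gamma rV(x).
\end{equation}

By \ref{h1}, there are $\kappa\in(0,1]$ and $M>0$ such that
$x\cdot h\ge\kappa|x||h|$ and $|h|\ge1$ for $|x|\ge M$. Choose
$a=\min\{1,c,\kappa/(16C_0)\}$ and $\theta=a\kappa/16$, and suppose that
$|x|\ge\max\{M,12/\kappa,1/a\}$. Then
$|h_\gamma|=(|h|^{-3/2}+\gamma^{3/2})^{-2/3}\ge1/2$, that is,
$|h_\gamma|\ge r/3$. As $h_\gamma$ is a positive multiple of $h$,
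\eqref{size} yields
\[
x\cdot\mu_\gamma(x)\le-\kappa|x|r/3+1\le-\kappa|x|r/4.
\]
Also $\sinh(a|x|)\ge V(x)/2$, so
$\nabla V(x)\cdot\mu_\gamma(x)\le-2\theta rV(x)$. Since $C_0a^2\le\theta$ and
$r\ge1$, \eqref{taylor} gives $R_\gamma V(x)\le(1-\theta\gamma)V(x)$. On the
remaining ball, $V$, $\nabla V$, $r$ and $\mu_\gamma$ are bounded uniformly in
$\gamma$, so \eqref{taylor} gives \eqref{lyap} there once $b$ is large enough.

The last assertion is standard. By \eqref{lyap},
$\delta_0R_\gamma^k(V)\le1+b/\theta$ for all $k$, so the averages
$n^{-1}\sum_{k<n}\delta_0R_\gamma^k$ are tight. Any weak limit point
$\pi_\gamma$ obeys the same bound, and it is invariant because $\mu_\gamma$
and $\sigma_\gamma$ are continuous. If $\nu\ne\pi_\gamma$ were also invariant,
then $R_\gamma$ would map the positive and negative parts of $\nu-\pi_\gamma$
to measures with everywhere positive densities. It would thus strictly
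decrease the total variation of $\nu-\pi_\gamma$, contradicting invariance.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

The coefficients enter through two deterministic inequalities.

\begin{lemma}\label{det}
Let \ref{h2} and \ref{h3} hold. For all $x,y\in\R^d$ and $\gamma\in(0,1)$,
\begin{align}
\big|y-x-\gamma(h(y)-h_\gamma(x))\big|^2
&\le(1-m\gamma)|y-x|^2+P\big(\gamma^4+\gamma^2|y-x|^2\big),\label{det1}\\
|H(y)-H_\gamma(x)|_\Fr^2+|g(y)-g_\gamma(x)|^2
&\le P\big(\gamma^\beta+\gamma^{\beta-1}|y-x|^2\big).\label{det2}
\end{align}
\end{lemma}

\begin{proof}
Write $z=y-x$. By \ref{h3}, Young's inequality and \eqref{bias},
\[
-2z\cdot(h(y)-h_\gamma(x))\le-2m|z|^2+2|z||h(x)-h_\gamma(x)|
\le-m|z|^2+P\gamma^3.
\]
By \eqref{holder} and \eqref{bias},
$|h(y)-h_\gamma(x)|^2\le P(|z|^2+\gamma^3)$. Expanding the square now gives
\eqref{det1}. Again by \eqref{holder} and \eqref{bias}, the left side of
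\eqref{det2} is at most $P(|z|^{2\beta}+\gamma)$. It remains to note that
$\gamma\le\gamma^\beta$ and
$|z|^{2\beta}\le\gamma^\beta+\gamma^{\beta-1}|z|^2$, as one sees by separating
the cases $|z|^2\le\gamma$ and $|z|^2>\gamma$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm}.}
Take $V$, $\theta$ and $b$ from Proposition \ref{drift}, and let $\nu$ be a
probability measure with $\nu(V)<\infty$. Let $x_0\sim\pi$ and $X_0\sim\nu$ be
$\mathscr F_0$-measurable, and let $(x_t)_{t\ge0}$ solve \eqref{sde}, so that
$x_t\sim\pi$ for all $t$. Put $t_n=n\gamma$.

\smallskip
\emph{Step 1: the coupling.} By It\^o's formula,
$dh(x_s)=-g(x_s)\,ds+\sqrt2H(x_s)\,dw_s$. Integrating the differential of
$x_s-(t_{n+1}-s)h(x_s)$ over $[t_n,t_{n+1}]$ therefore gives
\begin{equation}\label{exact}
\begin{split}
x_{t_{n+1}}=x_{t_n}-\gamma h(x_{t_n})
&+\int_{t_n}^{t_{n+1}}(t_{n+1}-s)g(x_s)\,ds\\
&+\sqrt2\int_{t_n}^{t_{n+1}}\big(\Id-(t_{n+1}-s)H(x_s)\big)\,dw_s.
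\end{split}
\end{equation}
Define $X_{n+1}$ by the right side of \eqref{exact} with $x_{t_n}$,
$h(x_{t_n})$, $g(x_s)$ and $H(x_s)$ replaced by $X_n$, $h_\gamma(X_n)$,
$g_\gamma(X_n)$ and $H_\gamma(X_n)$. Given $\mathscr F_{t_n}$, this variable is
Gaussian with mean $X_n+\gamma\mu_\gamma(X_n)$ and covariance
\[
2\int_0^\gamma(\Id-sH_\gamma(X_n))^2\,ds=2\gamma\sigma_\gamma^2(X_n).
\]
Thus $X_n\sim\nu R_\gamma^n$. The error $e_n=x_{t_n}-X_n$ satisfies
$e_{n+1}=A_n+B_n+N_n$, where
\begin{align*}
A_n&=e_n-\gamma\big(h(x_{t_n})-h_\gamma(X_n)\big),\\
B_n&=\int_{t_n}^{t_{n+1}}(t_{n+1}-s)\big(g(x_s)-g_\gamma(X_n)\big)\,ds,\\
N_n&=-\sqrt2\int_{t_n}^{t_{n+1}}(t_{n+1}-s)\big(H(x_s)-H_\gamma(X_n)\big)\,dw_s.
\end{align*}

\emph{Step 2: the recursion.} Set $u_n=\E|e_n|^2$ and $v_n=\E V(X_n)$. By
\eqref{lyap}, $1\le v_n<\infty$. Let
\[
\Lambda=1+|X_n|+|x_{t_n}|
+\gamma^{-1/2}\sup_{t_n\le s\le t_{n+1}}|x_s-x_{t_n}|.
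\]
The supremum is at most
$\int_{t_n}^{t_{n+1}}|h(x_s)|\,ds+\sqrt2\sup_s|w_s-w_{t_n}|$. For each
$p\ge1$, its $L^p$ norm is thus at most
$\gamma\|h\|_{L^p(\pi)}+C_p\sqrt\gamma$. Since $V$ dominates every polynomial,
$\E\Lambda^p\le C_pv_n$.

Write $Q$ for any random variable $K\Lambda^q$ with constants $K,q>0$, so that
$\E Q\le Cv_n$. For $s\in[t_n,t_{n+1}]$, one has $1+|X_n|+|x_s|\le\Lambda$ and
$|x_s-X_n|^2\le2|e_n|^2+2\gamma\Lambda^2$. Lemma \ref{det} with $x=X_n$ and
$y=x_s$ therefore gives, pathwise,
\begin{align*}
|A_n|^2&\le(1-m\gamma)|e_n|^2+Q\big(\gamma^4+\gamma^2|e_n|^2\big),\\
|H(x_s)-H_\gamma(X_n)|_\Fr^2+|g(x_s)-g_\gamma(X_n)|^2
&\le Q\big(\gamma^\beta+\gamma^{\beta-1}|e_n|^2\big).
\end{align*}
The second line, the bound $t_{n+1}-s\le\gamma$ and It\^o's isometry yield
\[
\gamma^{-1}\E|B_n|^2+\E|N_n|^2
\le\E\big[Q\big(\gamma^{3+\beta}+\gamma^2|e_n|^2\big)\big].
\]
All these quantities are finite. As $A_n$ is $\mathscr F_{t_n}$-measurable,
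$\E[A_n\cdot N_n]=0$. Young's inequality and
$(1+m\gamma/2)(1-m\gamma)\le1-m\gamma/2$ now give
\begin{align}
u_{n+1}&\le\Big(1+\frac{m\gamma}2\Big)\big(\E|A_n|^2+\E|N_n|^2\big)
+\Big(1+\frac2{m\gamma}\Big)\E|B_n|^2\label{split}\\
&\le\Big(1-\frac{m\gamma}2\Big)u_n
+\E\big[Q\big(\gamma^{3+\beta}+\gamma^2|e_n|^2\big)\big].\notag
\end{align}
Fix the variable $Q$ of the last line. For $t\ge0$ and $\varepsilon>0$, one
has $t\le\varepsilon+t^3/\varepsilon^2$. Taking $t=\gamma Q$ and
$\varepsilon=m/4$, and using $|e_n|\le\Lambda$, one obtains
\begin{equation}\label{absorb}
\gamma^2Q|e_n|^2\le\frac{m\gamma}4|e_n|^2+\frac{16}{m^2}\gamma^4Q^3\Lambda^2.
\end{equation}
Since $\E[Q+Q^3\Lambda^2]\le Cv_n$ and $\beta\le1$, there is a constant $C_1$
such that
\begin{equation}\label{rec}
u_{n+1}\le\Big(1-\frac{m\gamma}4\Big)u_n+C_1\gamma^{3+\beta}v_n.
\end{equation}

\emph{Step 3: iteration.} Let $\eta=\min\{m/4,\theta/2\}\in(0,1)$ and
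$S_n=u_n+(C_1/\eta)\gamma^{2+\beta}v_n$. By \eqref{lyap},
$v_{n+1}\le(1-2\eta\gamma)v_n+b\gamma$. Together with \eqref{rec}, this gives
\[
S_{n+1}\le(1-\eta\gamma)S_n+(C_1b/\eta)\gamma^{3+\beta}.
\]
Moreover, $S_0\le C\nu(V)$, because $u_0\le2\E|x_0|^2+2\E|X_0|^2$. Hence
\[
W_2^2(\nu R_\gamma^n,\pi)\le u_n\le S_n
\le C\exp(-\eta n\gamma)\,\nu(V)+(C_1b/\eta^2)\gamma^{2+\beta}.
\]
Since $V\le V_c$, the choice $\nu=\delta_x$ proves \eqref{res1} with
$\lambda=\exp(-\eta)$. Taking $\nu=\pi_\gamma$ and letting $n\to\infty$ proves
\eqref{res2}. \hfill$\square$

\end{document}
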